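\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Pic{\operatorname{Pic}}
\def\Fix{\operatorname{Fix}}
\def\Aut{\operatorname{Aut}}
\def\rk{\operatorname{rk}}

\begin{document}

\title[Equations for non-symplectic automorphisms]{Equations for K3 surfaces with a purely non-symplectic automorphism of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J28; Secondary 14J50, 14J10}
\keywords{K3 surfaces, automorphisms, projective models}

\begin{abstract}
Artebani, Comparin and Vald\'es described the very general member of each one-dimensional family of K3 surfaces with a purely non-symplectic automorphism of order $n$, when $\varphi(n)=8$ or $10$. We give equations without any assumption on the order, the family or the surface. Outside eight explicit families, and only there, the surface is a Weierstrass fibration, a double plane, a quartic or a double quadric on which the automorphism acts diagonally. For $\varphi(n)=8$ or $10$ we list all such automorphisms up to isomorphism: they form twelve one-parameter families and $36$ rigid cases.
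\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface and let $\omega_X$ generate $H^{2,0}(X)$. We call $(X,\sigma)$ a \emph{pair of order $n\geq2$} if $\sigma$ is a purely non-symplectic automorphism of order $n$, that is, $G=\langle\sigma\rangle$ has order $n$ and acts faithfully on $\C\omega_X$. Two pairs are \emph{isomorphic} if an isomorphism of the surfaces conjugates the groups. One always has $\varphi(n)\leq20$. For $n\geq3$ a pair has $\dim V^\sigma-1$ moduli, where $V^\sigma\subset H^2(X,\C)$ is the eigenspace containing $\omega_X$.

Artebani, Comparin and Vald\'es \cite[Theorems 1.1 and 1.2]{ACV} classified the fixed loci of the pairs with $\varphi(n)\in\{8,10\}$ and $\dim V^\sigma=2$, and gave models for the very general ones. These models are equations, except for one family of order $11$, which is constructed from torsors as in \cite{OZ}. Models have been found for several other orders, for instance for primes \cite{AS,AST} and for $\varphi(n)\geq12$ \cite{Br}. The surfaces underlying rigid pairs are studied in \cite{Br,MMP}. Brandhorst and Hofmann \cite{BH} determined by computer the deformation classes and fixed loci for all orders. Their classes are described by isometries of the K3 lattice, not by equations.

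In this paper we give equations for all pairs. They are governed by the invariant
\[
\mu=\mu(X,\sigma)=\min\{h^2: h\in H^2(X,\Z)^G,\ h^2>0\}.
\]
Put $\zeta_n=e^{2\pi i/n}$. A \emph{diagonal model} of a pair is a weighted complete intersection with at most rational double points and minimal resolution $X$, on which a generator of $G$ multiplies the $i$th coordinate by $\zeta_n^{w_i}$, and whose $j$th equation involves only monomials of one weight $e_j$ modulo $n$. By the residue formula, such an action is purely non-symplectic of order $n$ exactly when $\sum w_i-\sum e_j$ is prime to $n$. We use four types, where subscripts of polynomials denote degrees:
\[
\begin{array}{lll}
\mathrm{(W)}& y^2=x^3+A_8(t_0,t_1)x+B_{12}(t_0,t_1)&\text{in }\P(1,1,4,6),\\
\mathrm{(P)}& y^2=F_6(x_0,x_1,x_2)&\text{in }\P(1,1,1,3),\\
\mathrm{(Q)}& F_4(x_0,\dots,x_3)=0&\text{in }\P^3,\\
\mathrm{(D)}& F_2(x_0,\dots,x_3)=0,\quad y^2=F_4(x_0,\dots,x_3)&\text{in }\P(1,1,1,1,2).
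\end{array}
\]

\begin{theorem}\label{main}
Let $(X,\sigma)$ be a pair of any order $n\geq2$. It has a diagonal model of type {\rm W, P, Q} or {\rm D} if and only if $\mu\leq4$. This fails if and only if the pair belongs to one of the following eight non-empty families.
\begin{enumerate}
\item[a)] It has a diagonal model in $\P^4$ given by one of the six rows of Table \ref{sextic}. Then $\mu=6$.
\item[b)] $n=12$ and $X$ is the minimal resolution of the double cover
\begin{equation}\label{hex}
y^2=\sum_{i\in\Z/6}\zeta_6^{\,i}\,(au_i+bu_i^2+cu_iu_{i+1}),\qquad
(u_0,\dots,u_5)=\Big(u,v,\frac vu,\frac1u,\frac1v,\frac uv\Big),
\end{equation}
of the del Pezzo surface of degree $6$ embedded by $(1:u_0:\dots:u_5)$. The cover has at most rational double points and is smooth over the three points $u^3=uv=1$, and $G$ is generated by $(u,v,y)\mapsto(v,v/u,\zeta_{12}^{-1}y)$. Then $\mu\in\{6,12\}$, and $\mu=12$ for general $a,b,c$.
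\item[c)] $n=11$ and $X$ is birational to
\begin{equation}\label{eleven}
t^{11}=x^5(1+x+y)^3\,P_a(x,y),\qquad a\in\C\setminus\{0,1\},
\end{equation}
with $G$ acting on $t$, where $\eta=y-ax^2$ and
\[
P_a=a\eta^2-(3a^2-2a+1)xy\eta+(3a^3-5a^2+4a-1)x^2y^2+(a-1)^3xy^3 .
\]
Then $\mu=22$.
\end{enumerate}
In particular the values taken by $\mu$ are exactly $2,4,6,12,22$.
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{c|c|l|l|l}
&n&\text{quadric}&\text{cubic}&\text{weights}\\ \hline\hline
\mathcal E_3&3&F_2(x_0,\dots,x_3)=0&x_4^3=F_3(x_0,\dots,x_3)&(0,0,0,0,1)\\
\mathcal E_6&6&x_3^2=F_2(x_0,x_1,x_2)&x_4^3=F_3(x_0,x_1,x_2)&(0,0,0,3,2)\\
\mathcal E_{12}&12&x_3^2=x_0x_2&x_4^3=x_1x_2^2+x_1^3+ax_0x_1^2+bx_0^2x_1+x_0^3&(0,0,6,3,4)\\
\mathcal E_{15}&15&x_3^2=x_0x_2&x_4^3=x_2^2x_3+x_1^3+ax_0^2x_1+bx_0^3&(0,0,6,3,5)\\ \hline
\mathcal E'_{12}&12&x_4^2=x_1x_3&x_0x_3^2+x_0^3+x_1^3+x_2^3+ax_0x_1x_2=0&(0,4,8,6,5)\\
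\mathcal E_7&7&x_0x_4+x_1x_3+x_2^2=0&x_0^2x_2+x_0x_1^2+x_1x_4^2+ax_3^3+bx_2x_3x_4=0&(0,1,2,3,4)
\end{array}
\]
\caption{Exceptional families of degree six. In the first four rows the curve $x_4=0$ is required to be smooth. In $\mathcal E'_{12}$ we require $a^3\neq-27$, and in $\mathcal E_7$ we require $a\neq0$.}\label{sextic}
\end{table}

For each $n$, therefore, all pairs are given by finitely many linear systems spanned by monomials, together with b) and c). A pair may have several diagonal models, and Theorem \ref{main} does not remove these repetitions. For the orders considered in \cite{ACV} we do remove them.

In Tables \ref{pencils} and \ref{rigid} a pair is given by an affine equation and the weights of $(x,y,t)$ modulo $n$. For a family of type I or II, set
\[
\text{I: }\ \delta=4a^3+27b^2,\quad j=a^3/\delta;\qquad\qquad
\text{II: }\ \delta=b(a^2-4b),\quad j=a^2/b.
\]
The labels are those of \cite[Table 1]{ACV}, and 11b denotes the family \eqref{eleven}.

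\begin{theorem}\label{list}
Every pair of order $n$ with $\varphi(n)=8$ or $10$ is isomorphic to one of the following:
\begin{enumerate}
\item[a)] a member with $\delta\neq0$ of one of the eleven families in Table \ref{pencils};
\item[b)] a member of the family \eqref{eleven};
\item[c)] one of the $36$ pairs in Table \ref{rigid}.
\end{enumerate}
All of these are pairs, with $\dim V^\sigma=2$ in a) and b) and $\dim V^\sigma=1$ in c). Two distinct entries of the list are isomorphic if and only if they belong to the same family in a) and have the same $j$.
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|c|l}
&\text{equation}&\text{weights}&\text{type}&g_p\\ \hline\hline
\text{11a, 22}&y^2=x^3+ax+b+t^{11}&(0,11,2)&\text{I}&g_{11}=1\\
\text{15a, 30a}&y^2=t^5+x^6+ax^3+b&(10,15,6)&\text{II}&g_5=2\\
\text{15b, 30b}&y^2=x^3+t^{10}+at^5+b&(10,15,6)&\text{II}&g_3=4\\
\text{15c}&y^3=x^3+ax+b+t^5&(0,5,3)&\text{I}&g_3=4\\
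\text{16a}&y^2=x^3+at^2x+bt^3+t^{11}&(2,3,2)&\text{I}&g_2=7\\
\text{16b}&y^2=t(xt^4+x^4+ax^2+b)&(8,1,2)&\text{II}&g_2=6\\
20&y^2=t^5+x(x^4+ax^2+b)&(10,5,2)&\text{II}&g_5=2\\
24&y^2=x^3+t(t^8+at^4+b)&(2,3,6)&\text{II}&g_3=4
\end{array}
\]
\caption{One-dimensional families (see Section \ref{background} for $g_p$).}\label{pencils}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|l|cc|cc}
n&\text{equation}&\text{weights}&\text{model}&g_2&r_2&g_3&r_3\\ \hline\hline
11,22&y^2=x^3+x^2+t^{11}&(0,11,2)&\mathrm W,\ A_{10}&5&1&&\\
22&y^2=x^3+t^5x+t^2&(16,13,2)&\mathrm W,\ A_2+E_7&5&4&&\\
22&y^2=x^3+t^7x+t^5&(18,5,2)&\mathrm W,\ A_1+E_8&5&5&&\\ \hline
15,30&y^2=t^5+x^6+x^3&(10,15,6)&\mathrm P,\ E_8&6&4&0&3\\
15,30&y^2=x^3+(t^5+1)^2&(10,15,6)&\mathrm W,\ 6A_2&4&1&0&3\\
15,30&y^2=t^5+(x^3+1)^2&(10,15,6)&\mathrm P,\ 3A_4&4&0&2&0\\
15,30&y^2=x^3+t^8+t^3&(16,9,6)&\mathrm W,\ D_4+E_6&4&3&2&2\\
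15,30&y^2=x^3+t^{10}+t^5&(10,15,6)&\mathrm W,\ A_2+E_8&5&5&2&3\\
30&y^2=t^5+x^4+x&(10,5,2)&\mathrm P,\ A_9&6&1&&\\
30&y^2=t^5+x^6+1&(5,0,6)&\mathrm P&2&&&\\
30&y^2=x^3+t^{10}+1&(10,0,3)&\mathrm W,\ A_2&1&&&\\ \hline
16&y^2=x^3+t^2x+t^7&(10,7,2)&\mathrm W,\ D_4+E_8&3&&&\\
16&y^2=x^4+t^5+t&(11,6,12),\ (3,14,12)&\mathrm P,\ A_9&2&&&\\
16&y^2=x^3+x+t^8&(8,4,13),\ (8,12,5)&\mathrm W,\ E_6&1&&&\\ \hline
20&y^2=x^4+t^5+1&(5,0,4),\ (5,10,4)&\mathrm P,\ A_9&2&&&\\
20&y^2=tx^4+t^5+1&(9,0,4),\ (9,10,4)&\mathrm P,\ 5A_1&2&&&\\
20&y^2=t^2x^4+t^5+1&(13,0,4),\ (13,10,4)&\mathrm P,\ A_5&2&&&\\ \hline
24&y^2=x^3+t^6x+t^3&(18,3,2)&\mathrm W,\ 2D_4&4&&0&\\
24&y^2=x^3+t^9+t^5&(2,3,6)&\mathrm W,\ D_4+E_8&3&&2&\\
24&y^2=x^3+t(t^4+1)^2&(2,3,6)&\mathrm W,\ D_4+4A_2&3&&0&\\
24&y^2=x^3+t^8x+1&(16,0,1),\ (16,12,1)&\mathrm W&1&&1&\\
24&y^2=x^3+t^8+1&(8,0,3),\ (8,12,3)&\mathrm W,\ E_6&1&&3&\\
24&y^3=x^3+x+t^4&(12,4,3)&\mathrm Q,\ 3A_3&1&&3&
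\end{array}
\]
\caption{Rigid pairs, one for each listed order and weight vector. The last columns give the type and singularities of the model and the invariants used in the proof; $g_2$ and $r_2$ refer to the even order.}\label{rigid}
\end{table}

\begin{corollary}\label{cor}
For $\varphi(n)=8$ or $10$, the one-dimensional moduli spaces of pairs are $\C$ for {\rm 11a, 15c, 16a, 22}, $\C\setminus\{0\}$ for {\rm 15a, 15b, 16b, 20, 24, 30a, 30b}, and $\C\setminus\{0,1\}$ for {\rm 11b}.
\end{corollary}

Table \ref{pencils} contains the families of \cite{ACV}, with parameters chosen so that no member is lost. Many rigid pairs have been written down before, in particular those of orders $11,15,22$ \cite{OZ,ACV}; see also \cite{ATST,Br}. To see that our list is complete we use eight of the numbers computed in \cite{BH}. Theorem \ref{main} depends on them only for $n=15,16,21,24$.

Section \ref{background} collects known results and two tools. Theorem \ref{list} is proved in Section \ref{slist} and Theorem \ref{main} in Section \ref{smain}.

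\section{Background and preliminary results}\label{background}

For $k\mid n$ put $\sigma_k=\sigma^{n/k}$. A curve is \emph{fixed} if it is fixed pointwise. Let $g_k$ be the largest genus of a curve fixed by $\sigma_k$ (zero if there is none), and let $r_k$ be the number of rational curves fixed by $\sigma_k$. Birational maps of K3 surfaces are isomorphisms, so a pair is determined by any equivariant birational model.

\subsection{Invariant lattices}
The lattice $S=S(\sigma)=H^2(X,\Z)^G$ is even, hyperbolic and contained in $\Pic(X)$. Its dual is the image of $H^2(X,\Z)$ under averaging over $G$, so $nS^*\subset S$. We write $U$ for the hyperbolic plane.

\begin{proposition}[\cite{AS,AST}]\label{prime}
Let $n=p$ be an odd prime, $r=\rk S$ and $S^*/S\cong(\Z/p)^\ell$. Then $(22-r)/(p-1)$ is an integer $\geq\ell$, and the following hold.
\begin{enumerate}
\item If $r=2$, then either $p=5$ and $g_5=2$, or $p\in\{3,11\}$ and $S\cong U$ or $U(p)$.
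\item If $p=3$, the sum $D$ of the fixed curves satisfies $D^2=8-r$. Moreover $S\cong U(3)$ if and only if $\Fix(\sigma)$ is a curve of genus $4$.
\item If $p=7$, then $(r,\ell)=(4,3)$ if and only if $\Fix(\sigma)$ consists of three points. These pairs form one deformation class, with $S\cong U(7)\oplus\left(\begin{smallmatrix}-2&1\\1&-4\end{smallmatrix}\right)$.
\item If $p=11$, then $S\cong U(11)$ if and only if $\sigma$ fixes no curve.
\end{enumerate}
\end{proposition}

If $9\mid n$, the eigenvalues of $\sigma^*$ on $S(\sigma_3)^\perp$ have orders divisible by $9$, so this lattice has rank divisible by $6$. Applying (2) to $\sigma_3$, we obtain
\begin{equation}\label{nine}
9\mid n\quad\Longrightarrow\quad\text{there is $D\in S$ with } D^2\equiv1\pmod3 .
\end{equation}

\subsection{Projective models}

\begin{proposition}\label{models}
There is a nef class $h\in S$ with $h^2=\mu$. If $\mu=6$, every such class defines a diagonal model of degrees $(2,3)$ in $\P^4$. One has $\mu\leq4$ if and only if the pair has a diagonal model of type {\rm W, P, Q} or {\rm D}.
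\end{proposition}

\begin{proof}
Take an invariant class of square $\mu$ in the positive cone. Its orbit under the Weyl group contains exactly one nef class $h$ (see \cite[Chapter 8]{Hu}). Since $G$ normalizes the Weyl group and preserves the nef cone, $h$ is invariant.

We now apply the results of \cite{SD} to any nef $h\in S$ of square $\mu$. If $|h|$ has base points, then $h=kE+R$, where $|E|$ is an elliptic fibration and the fixed part $R$ is a section. Both classes are invariant and $(2E+R)^2=2$. Thus $\mu=2$ and $G$ acts linearly on the Weierstrass model. If $|h|$ has no base points, its ring of sections defines a model of type P for $\mu=2$, and of type Q or D for $\mu=4$.

For $\mu=6$ it defines a complete intersection of degrees $(2,3)$, unless there is an elliptic curve $E$ with $h\cdot E=2$. Suppose that $E$ exists and that $E'=\sigma^*E$ is a different class. Then $E\cdot E'\geq2$, since $E$ has no map of degree one to $\P^1$. The Hodge index theorem gives $24\leq h^2(E+E')^2\leq16$, which is absurd. So $E\in S$, and $(h-E)^2=2$ contradicts $\mu=6$.

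In each case the action of $G$ lifts to the graded ring, and we choose generators and relations which are eigenvectors. Conversely, each of the four types carries an invariant class of square $2$ or $4$.
\end{proof}

\subsection{Moduli spaces}
For $n\geq3$, the isomorphism classes of pairs in one deformation class form a Zariski open subset of an arithmetic quotient of a ball of dimension $\dim V^\sigma-1$; see \cite[\S11]{DK} and \cite[\S3]{BH}. Period maps of algebraic families are algebraic \cite{Bo}. By \cite[Table 1]{BH}, the number $k(n)$ of deformation classes takes the following values:
\begin{equation}\label{counts}
\begin{array}{c|cccccccc}
n&11&15&16&20&21&22&24&30\\ \hline
k(n)&3&8&7&7&4&4&9&10
\end{array}
\end{equation}

We pass from general to special members by the argument of Matsusaka and Mumford \cite{MM}.

\begin{lemma}\label{special}
Let $R$ be the local ring of a point on a smooth complex curve and let $\mathcal X$ be a smooth projective family of pairs over $R$. Let $F\in R[x,y,t]$ be semi-invariant for a diagonal action of $G$. Assume that its reduction is irreducible and defines a surface birational to a K3 surface. If the generic fibres of $\mathcal X$ and $\{F=0\}$ are equivariantly birational, then so are the special fibres.
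\end{lemma}

\begin{proof}
The special fibre of $\{F=0\}$ defines a $G$-invariant divisorial valuation of the function field of $\mathcal X$, centred in the special fibre of $\mathcal X$. Since $\mathcal X$ is regular, a divisor whose centre has codimension at least two is ruled \cite{Ab}. Ours is not ruled, so its centre is the whole special fibre. The two residue fields therefore coincide, together with their $G$-actions.
\end{proof}

\section{Proof of Theorem \ref{list}}\label{slist}

\subsection{Order 11}

\begin{proposition}\label{p11}
The pairs of order $11$ without fixed curves are exactly those defined by \eqref{eleven}, and $a$ is determined by the pair.
\end{proposition}

\begin{proof}
We start from \cite[Example 1.4 and Lemmas 2.7--2.9]{OZ}. Such a pair has an invariant elliptic fibration. For any such fibration, the relatively minimal model $H$ of the quotient is a rational elliptic surface with a fibre $11F_0$, where $F_0\sim-K_H$, and a fibre of type $II^*$,
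\[
F=A_1+2A_2+3A_3+4A_4+5A_5+6A_6+4B_4+2B_2+3B_3 .
\]
All other fibres are irreducible. The surface $X$ is birational to the cyclic base change of degree $11$ branched at these two fibres. The quotient $X/G$ is obtained by blowing up $A_5\cap A_6$ and contracting the nine strict transforms. Conversely, every such $H$ gives a pair without fixed curves.

\emph{Step 1: a plane model.} The components of $F$ span the sublattice $E_8\oplus\Z F$ of $K_H^\perp=E_8\oplus\Z K_H$. The linear form equal to $1$ on $A_5,A_6$ and to $0$ on the other components takes the value $11$ on $F$, so it extends to $K_H^\perp$. By unimodularity it is represented by a class $\Gamma$, unique modulo $K_H$, and $\Gamma\cdot K_H=-1$. Hence there is a unique representative with $\Gamma^2=-1$.

This class is effective by Riemann--Roch. Write $\Gamma=\Gamma_0+V$, with $\Gamma_0$ irreducible, $K_H\cdot\Gamma_0=-1$ and $V\geq0$ vertical. Then
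\[
-1\leq\Gamma_0^2=-1-2\Gamma\cdot V+V^2,\qquad \Gamma\cdot V\geq0,\qquad V^2\leq0 .
\]
Thus $V^2=\Gamma\cdot V=0$, which forces $V=0$. So $\Gamma$ is a $(-1)$-curve.

Contract $\Gamma,A_6,B_4,B_2$ in this order. Then $B_3$ becomes a smooth rational curve of square $1$, and it is the pullback of a line $L$ under a birational morphism to $\P^2$. This morphism contracts five curves: the chain $A_1,\dots,A_4$ and a $(-1)$-curve $\Theta$ meeting one end of it. From $\Theta\cdot F=11$ we get $\Theta\cdot A_1=1$ and $\Theta\cdot A_5=2$. Hence $A_5$ maps to an irreducible sextic $C$ with
\begin{itemize}
\item multiplicities $2,2,2$ at consecutive infinitely near points $p_1,p_2,p_3$ of $L$;
\item multiplicities $3,2,2,2,2$ at consecutive points $q_1,\dots,q_5$ of a smooth arc off $L$.
\end{itemize}
The fibres $F$ and $11F_0$ map to $5C+3L$ and to $11$ times a cubic. Therefore $X$ is birational to $t^{11}=f$, where $f$ is the equation of $C$ in $\P^2\setminus L$.

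\emph{Step 2: the equation.} By B\'ezout's theorem, neither $p_1,q_1,q_2$ nor $q_1,q_2,q_3$ are collinear. So we can choose affine coordinates $u,v$ centred at $q_1$, such that $u=0$ passes through $p_1$ and the arc is $v=u^2+O(u^3)$. They are unique up to $(u,v)\mapsto(cu,c^2v)$. The conditions at $p_1,p_2,p_3,q_1,q_2$ say that the monomials $u^iv^k$ of $f$ satisfy
\[
2i+3k\leq12,\qquad i+k\geq3,\qquad i+2k\geq5 .
\]
After the substitution $u=xs$, $v=x^2s$, they are equivalent to
\begin{equation}\label{deg}
f=x^5s^3P(x,s),\qquad \deg P\leq4,\quad\deg P(0,s)\leq2,\quad\deg P(x,0)\leq1 .
\end{equation}
The polynomial $P$ is irreducible, $q_3$ is the point $(x,s)=(0,1)$, and the arc is $s=1+\lambda x+ax^2+O(x^3)$. Put $y=s-1-\lambda x$ and $\eta=y-ax^2$. The conditions at $q_3,q_4,q_5$ say that $P\in(\eta,x^3)^2$. If $a=0$, then $y$ is a proper factor of $P$; so $a\neq0$.

By restricting to the parabola $\eta=0$ and dividing by $\eta$, one sees that the polynomials of degree $\leq4$ in this ideal are spanned by
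\[
\eta^2,\quad xy\eta,\quad y^2\eta,\quad x^2y^2,\quad xy^3,\quad y^4 .
\]
The bound on $\deg P(0,s)$ removes $y^2\eta$ and $y^4$. Since $x\nmid P$, we may write $P=\eta^2+c_1xy\eta+c_2x^2y^2+c_3xy^3$. The vanishing of the coefficients of $x^4,x^3,x^2$ in $P(x,0)$ reads
\begin{align*}
a^2+a\lambda c_1+\lambda^2c_2-\lambda^3c_3&=0,\\
2a\lambda+(\lambda^2+a)c_1+2\lambda c_2-3\lambda^2c_3&=0,\\
\lambda^2+2a+2\lambda c_1+c_2-3\lambda c_3&=0 .
\end{align*}
Thus $\lambda\neq0$, and there is a unique choice of $u,v$ with $\lambda=1$. Solving the system gives $P=P_a/a$. Since $P_1=(\eta-xy)^2$, we have $a\neq1$. We have obtained \eqref{eleven}, with a value of $a$ which depends only on $H$.

\emph{Step 3: every $a\neq0,1$ occurs.} The functions $\rho=y/x$ and $\tau=\eta/(xy)=1/x-a/\rho$ embed $\{xy\neq0\}$ as an open subset of $\C^2$. In these coordinates $P/(xy)^2=\tau^2+c_1\tau+c_2+c_3\rho$, with $c_3\neq0$. As neither $x$ nor $y$ divides $P_a$, it is irreducible.

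By \eqref{deg}, $f=x^5s^3P_a$ is a polynomial in $u,v$. Its coefficients of $u^5,uv^2,u^6,v^4$ are $a$, $a$, $(a-1)^3$, $-(a-1)^2$. So it defines an irreducible sextic with exactly the multiplicities of Step 1. Blow up the eight points $p_i,q_i$. The strict transform $A_5$ of the sextic has intersection number two with the exceptional curve $A_6$ over $p_3$. Blow up a point of $A_5\cap A_6$.

On the resulting surface $H$ we find a configuration $F$ of type $II^*$ with $F\sim-11K_H$. By Riemann--Roch there is $F_0\in|-K_H|$, and $F\neq11F_0$ because $A_1$ has multiplicity one. Hence $F$ moves. Every non-zero proper subdivisor of $F$ has negative square, so $|F|$ has no fixed part and is an elliptic fibration of the required kind. Steps 1 and 2, applied to $H$, return $a$.

\emph{Step 4: $a$ depends only on the pair.} Since $S\cong U(11)$, there are at most two invariant elliptic fibrations. Suppose first that $\Gamma$ misses the point $A_5\cap A_6$. Then there are two choices for the last blow-up in Step 3. They give two distinct invariant fibrations of $X$, with the same $a$.

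Otherwise $\Gamma$ becomes a $(-2)$-curve in the smooth locus of $X/G$. Its preimage is an effective class of square $-22$ in $S$. If both isotropic rays of $U(11)$ were nef, every effective class in $S$ would have non-negative square. So in this case the fibration is unique.
\end{proof}

\subsection{The other one-dimensional families}
When listing the singularities of a model of type W, we omit the node to which the zero section is contracted.

\begin{proposition}\label{ppencil}
In each family of Table \ref{pencils}, the members with $\delta\neq0$ make up a whole deformation class with $\dim V^\sigma=2$. Two of them are isomorphic if and only if they have the same $j$.
\end{proposition}

\begin{proof}
Compactify 15c as a sextic in $\P(1,1,2,2)$, with $x,y$ of degree two, and the other families as indicated below. For $(a,b)\neq(0,0)$ the Jacobian criterion gives the following singularities. Where there are two alternatives, the first one is for $b=0$.
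\[
\begin{array}{c|c|c|l}
&\text{model}&\delta\neq0&\delta=0\\ \hline
\text{11a, 22}&\mathrm W&\text{none}&A_{10}\\
\text{15a, 30a}&\mathrm P&\text{none}&E_8\ \text{ or }\ 3A_4\\
\text{15b, 30b}&\mathrm W&A_2&A_2+E_8\ \text{ or }\ 6A_2\\
\text{15c}&&3A_1&3A_1+E_8\\
\text{16a}&\mathrm W&D_4&D_{12}\\
\text{16b}&\mathrm P&5A_1&3A_1+D_{10}\ \text{ or }\ A_1+2D_6\\
20&\mathrm P&5A_1&5A_1+E_8\ \text{ or }\ 5A_1+2A_4\\
24&\mathrm W&D_4&D_4+E_8\ \text{ or }\ D_4+4A_2
\end{array}
\]
The weight of $\omega_X$ is prime to $n$ in each row, so every $(a,b)\neq(0,0)$ defines a pair. Over $\delta\neq0$ the family is equisingular, so these members lie in a single deformation class $\mathcal M$.

Let $p$ be the index in the last column of Table \ref{pencils}. The automorphism $\sigma_p$ rescales one variable. Let $C$ be the fixed curve obtained by setting that variable to zero, discarding the line $t=0$ in 16b. All other curves fixed by $\sigma_p$ are rational. The curve $C$ has the genus stated in the table when $\delta\neq0$, and its components have smaller genus when $\delta=0$.

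Rescaling the variables replaces $(a,b)$ by $(c^2a,c^3b)$ in type I and by $(ca,c^2b)$ in type II, for any $c\in\C^*$. Thus members with the same $j$ are isomorphic. Conversely, we recover $j$ from the action of $G$ on $C$.
\begin{itemize}
\item For 11a and 22, $C$ is the elliptic curve $y^2=x^3+ax+b$.
\item For 15c and 16a, $C\to C/G\cong\P^1$ is branched at $\infty$ and at the roots of $z^3+az+b$, where $z=x$ and $z=x/t$ respectively. These four points determine $j$.
\item For 16b, $C\to C/G$ has ramification index $8$ over $z=0,\infty$ and index $4$ over the roots $z_1,z_2$ of $z^2+az+b$, where $z=x^2$. Here $j=2+z_1/z_2+z_2/z_1$.
\item In the other cases $C$ is hyperelliptic and $G$ acts non-trivially on its canonical image $\P^1$. The quotient of this line has branch points $z=0,\infty$. The Weierstrass points not lying over these map to the roots of $z^2+az+b$, and we conclude as for 16b.
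\end{itemize}
In particular $\mathcal M$ is infinite. Since $\varphi(n)\dim V^\sigma\leq21$, it is a curve, and our family contains all but finitely many of its points.

Finally, let $(X,\sigma)\in\mathcal M$ be arbitrary. An invariant ample class persists under all small deformations of the pair. So $(X,\sigma)$ is the fibre at a point $o$ of a smooth projective family of pairs over a smooth curve $T$, with non-constant period map. The very general fibre has an equation as in the table. The family is defined over a countable field, so the same holds for the geometric generic fibre. After replacing $T$ by a finite cover, the equation and the birational map are defined over $\C(T)$. After a further cover and a rescaling, $a$ and $b$ are regular at $o$ and do not both vanish there. By Lemma \ref{special}, $(X,\sigma)$ is the member with parameters $a(o),b(o)$. Since $g_p$ is constant on $\mathcal M$, we have $\delta(o)\neq0$.
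\end{proof}

\subsection{The rigid pairs}

\begin{proposition}\label{prigid}
Table \ref{rigid} defines $36$ mutually non-isomorphic pairs with $\dim V^\sigma=1$.
\end{proposition}

\begin{proof}
The models have the rational double points listed in the table, and the weight of $\omega_X$ is prime to $n$. So they define pairs.

The invariants are computed as follows. Fixed curves of positive genus are visible on the model, and their genera follow from the Riemann--Hurwitz formula. For a model of type W one must also examine the fibre $t=\infty$, in the coordinates $x/t^4,y/t^6$. In the rows where $r_2$ is given, $\sigma_2$ is $y\mapsto-y$. It fixes $0,1,1,3,4$ exceptional curves over a point of type $A_k,D_4,E_6,E_7,E_8$ respectively. In the rows where $r_3$ is given, $\sigma_3$ rescales $x$. It fixes $0,0,1,2$ exceptional curves over the point $y^2=x^3+t^k$ for $k=2,3,4,5$. In type W both also fix the zero section.

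By \cite[Theorem 1.1]{ACV}, a pair with $\dim V^\sigma=2$ has $r_{11}=0$ if $n=11$, has $g_3g_5\neq0$ if $n=15$, has $g_2\geq6$ if $n=16,20,24$, and has $g_2\geq9$ if $n=22,30$. Our pair of order $11$ fixes the rational curve $t=0$. Our pairs of order $15$ with $g_3=2$ have $g_5=0$. Those of even order violate the bounds on $g_2$. Hence $\dim V^\sigma=1$ throughout.

The invariants in the table separate the pairs of orders $22$ and $30$. The remaining cases are distinguished as follows.

\emph{Order $15$.} Only the first two pairs have the same $(g_3,r_3)$. In the first, $\sigma_5$ fixes the trivalent curve of the $E_8$ configuration. In the second, the invariant fibres are a smooth one and one of type $IV$. At the triple point of the latter, $\sigma_5$ preserves three tangent directions, so it acts as a scalar and fixes no component. Thus $r_5=0$.

\emph{Order $16$.} In the rows with two weight vectors, both generators multiply $\omega_X$ by $\zeta_{16}$, so an isomorphism would conjugate one to the other. In each case $\sigma_2$ fixes a single curve of positive genus. For $g_2=2$, the forms $dt/y$ and $t\,dt/y$ on this curve have weights $6,2$ for one generator and $14,10$ for the other. For $g_2=1$, the form $dx/y$ has weight $4$ for one and $12$ for the other.

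\emph{Order $20$.} The double plane is defined by the genus two curve fixed by $\sigma_2$, so its singularities distinguish the three rows. In each row $g_4=2$ for the first weight vector and $g_4=0$ for the second.

\emph{Order $24$.} In the rows with two weight vectors, $g_8=1$ for the first and $g_8=0$ for the second. The genus three curve fixed by $\sigma_3$ is hyperelliptic in the penultimate row and a smooth plane quartic in the last row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list} and Corollary \ref{cor}]
The twelve families lie in distinct deformation classes. Indeed $g_{11}$ separates 11a from 11b, $g_2$ separates 16a from 16b, and $(g_3,r_3)$ is $(2,0)$ for 15a and 30a, $(4,1)$ for 15b and 30b, and $(4,0)$ for 15c. Each family contains infinitely many isomorphism classes, so it has $\dim V^\sigma=2$. Adding the rigid pairs, we have found
\[
2+1,\quad3+5,\quad2+5,\quad1+6,\quad1+3,\quad1+8,\quad2+8
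\]
distinct classes for $n=11,15,16,20,22,24,30$ respectively. By \eqref{counts} there are no others. The theorem now follows from Propositions \ref{p11}, \ref{ppencil} and \ref{prigid}.

Each one-dimensional moduli space is a smooth curve. It is in bijection with the set of values of $j$, or of $a$ for 11b, and this bijection is algebraic outside a finite set. So the two curves are birational and have the same number of punctures. This gives the corollary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

By Proposition \ref{models}, we have to determine the pairs with $\mu>4$. All pairs in Tables \ref{pencils} and \ref{rigid} have a model of type W, P or Q, except for 15c. That family is $\mathcal E_{15}$, through $(x_0,\dots,x_4)=(1,x,t^2,t,y)$. So by Theorem \ref{list}, a pair with $\mu>4$ and $\varphi(n)\in\{8,10\}$ belongs to $\mathcal E_{15}$ or to \eqref{eleven}. In particular, it does not have order $16$ or $24$.

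\subsection{Even order}
Let $n=2m$. We pass to the quotient by $\sigma_2$ and contract curves equivariantly, an approach used for large orders by Xiao \cite{Xi}.

If $\sigma_2$ has no fixed point, then neither has $\sigma$, and the holomorphic Lefschetz formula gives $n=2$. Then $S\cong U(2)\oplus E_8(2)$ and $\mu=4$. We exclude this case from now on.

Thus $\pi\colon X\to Y=X/\sigma_2$ is a double cover of a smooth rational surface, and $\bar G=G/\langle\sigma_2\rangle\cong\Z/m$ acts faithfully on $Y$. The tensor $\omega_X^{-2}$ descends to a section $s$ of $-2K_Y$, on which $\bar G$ acts by a faithful character. Its divisor is the smooth branch curve. By \cite[Theorem 3.8]{DI} there is an equivariant birational morphism $Y\to Z$, where either $Z$ is a conic bundle with $\rk\Pic(Z)^{\bar G}=2$, or $Z$ is a del Pezzo surface with $\rk\Pic(Z)^{\bar G}=1$.

Let $B$ be the divisor of $s$ on $Z$. Then $X$ is the minimal resolution of the double cover of $Z$ branched along $B$, and $B$ is reduced with simple singularities. The morphism $Y\to Z$ fails to be an isomorphism exactly over the singular points of $B$. The same holds for every intermediate blow-up. Since $\pi^*$ doubles squares,
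\begin{equation}\label{star}
\text{an invariant class of square $1$ or $2$ on any of these surfaces gives $\mu\leq4$.}
\end{equation}

\begin{lemma}\label{two}
\begin{enumerate}
\item If $m$ is even and $\pi(p)$ is fixed by the involution of $\bar G$, then $\sigma_4(p)=p$. In particular, every curve of $Z$ fixed by this involution lies in $B$.
\item Suppose that $Z$ is a del Pezzo surface of degree $3$ or $6$ with $\rk\Pic(Z)^{\bar G}=1$, and that all orbits of singular points of $B$ have length divisible by $3$. Then $6\mid h^2$ for all $h\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sigma_4(p)\in\{p,\sigma_2(p)\}$. In either case $\sigma_2(p)=\sigma_4^2(p)=p$, so $\sigma_4(p)=p$.

(2) The lattice $\Pic(Y)^{\bar G}$ has an orthogonal basis consisting of the pullback of $K_Z$ and the orbit sums of the total exceptional classes. All their squares are divisible by $3$. Now use $2h^2=(\pi_*h)^2$ and the fact that $h^2$ is even.
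\end{proof}

\begin{lemma}\label{conic}
If $Z$ is a conic bundle, then $\mu\leq4$.
\end{lemma}

\begin{proof}
Let $F$ be a fibre and let $k=8-K_Z^2$ be the number of singular fibres. The two components of each singular fibre are exchanged by some element of $\bar G$.

If $k=0$, then $\Pic(Z)$ is invariant and contains a class of square $1$ or $2$. If $k=2$, then $(K_Z+F)^2=2$. In both cases \eqref{star} applies. The case $k=1$ is impossible. An element $g$ exchanging the components $F_1,F_2$ would act as the reflection in $F_1-F_2$, which has square $-4$, and a section $R$ would satisfy $g(R)\cdot R=R^2+\frac12$.

Let $k\geq3$. The image of $\bar G$ in $\Aut(\P^1)$ is cyclic, so it acts freely outside at most two points. Hence the components of some singular fibre are exchanged by an element acting trivially on the base. This element has even order, so $m$ is even and the involution of $\bar G$ acts trivially on the base. It has two fixed points on a general fibre. By Lemma \ref{two}(1), the sum $C$ of the curves fixed by $\sigma_4$ satisfies $C\cdot\pi^*F=2$. For $i\in\Z$ the class $C+i\pi^*F\in S$ has square $C^2+4i$, and one of these squares is $2$ or $4$.
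\end{proof}

\begin{lemma}\label{dp}
If $\mu>4$, then $Z$ is a del Pezzo surface of degree $3$ or $6$.
\end{lemma}

\begin{proof}
By Lemma \ref{conic}, $Z$ is a del Pezzo surface of invariant rank one. So it is not a blow-up of $\P^2$ in one or two points. By \eqref{star} it is not $\P^2$ or $\P^1\times\P^1$, and its degree is not $1$ or $2$. The facts on $\Aut(Z)$ used below are in \cite[\S6]{DI}.

\emph{Degree $4$.} The group $\Aut(Z)$ embeds in $W(D_5)$, the group of signed permutations of five letters with an even number of sign changes. The underlying permutation is the action on the five singular members of the pencil of quadrics through $Z$. A generator of $\bar G$ fixes no non-zero vector of $D_5$, so all its cycles are negative, and hence their number is even. A projectivity of a line permuting five points has cycle type $1^5$, $2^21$, $31^2$, $41$ or $5$. So the type is $41$, and the generator has order $8$. Then $n=16$, which has been excluded.

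\emph{Degree $5$.} Here $\Aut(Z)$ is the symmetric group on five letters, and $\bar G$ is generated by a $5$-cycle. Identify the complement of the ten lines with $\{xy(1+x)(1+y)(1+x+y)\neq0\}\subset\C^2$. Up to conjugacy, a generator is
\[
(x,y)\mapsto\big(y,(1+y)/x\big).
\]
It fixes the two points $(\phi,\phi)$ with $\phi^2=\phi+1$, where its differential has determinant $1$ and trace $1/\phi$. So the two differentials have no common eigenvalue.

Let $\lambda\neq1$ be the eigenvalue of $s$. In linearizing coordinates at either point, the local equation of $B$ is an eigenfunction with eigenvalue $\lambda$. Thus $B$ passes through the point, and if it is smooth there, then $\lambda$ is an eigenvalue of the differential. Hence $B$ is singular at one of the two points. On the blow-up of that point, with exceptional curve $E$, we have $(K_Z+2E)^2=1$. This contradicts \eqref{star}.
\end{proof}

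\begin{lemma}\label{cubic}
If $\mu>4$ and $K_Z^2=3$, then the pair belongs to $\mathcal E_6$, $\mathcal E_{12}$ or $\mathcal E'_{12}$.
\end{lemma}

\begin{proof}
If $E$ is the exceptional divisor over an orbit of length $l$, then $(K_Z+E)^2=3-l$. By \eqref{star}, every orbit of singular points of $B$ has length at least $3$.

By \cite[\S6.5]{DI}, a generator of $\bar G$ lies in one of the classes $3A_2$, $E_6(a_2)$, $A_5+A_1$, $E_6(a_1)$, $E_6$ of $W(E_6)$, of orders $3,6,6,9,12$. Order $12$ means $n=24$, which has been excluded. For order $9$, Lemma \ref{two}(2) contradicts \eqref{nine}. For the other classes we use the normal forms given in the same reference. The curve $B$ is cut out by a semi-invariant quadric $q$, which is not a square.

\emph{Classes $3A_2$ and $E_6(a_2)$.} Here $Z$ is $x_4^3=f(x_0,x_1,x_2)$, with $f$ a smooth cubic, and $\bar G$ contains $x_4\mapsto\zeta_3x_4$. The points with $x_4=0$ have orbits of length at most two, so none of them is a singular point of $B$. This excludes $q=x_4\,l(x_0,x_1,x_2)$. Hence $q=q(x_0,x_1,x_2)$, and this conic meets $f=0$ transversally. So $X$ is given by $x_3^2=q$, $x_4^3=f$, and the curve $x_4=0$ is smooth. For $m=3$ this is $\mathcal E_6$.

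For $m=6$, the involution of $\bar G$ is $x_2\mapsto-x_2$ in suitable coordinates, and $f=x_2^2\,l(x_0,x_1)+c(x_0,x_1)$. By Lemma \ref{two}(1), $q=x_2\,l'(x_0,x_1)$. Transversality at $(0:0:1)$ makes $l'$ and $l$ independent, so we take them to be $x_0$ and $x_1$. The coefficient of $x_1^3$ in $c$ is non-zero by transversality, and that of $x_0^3$ is non-zero since $f$ is irreducible. Rescaling gives $\mathcal E_{12}$.

\emph{Class $A_5+A_1$.} Here $Z$ is $x_0x_3^2+x_0^3+x_1^3+x_2^3+ax_0x_1x_2=0$, with $a^3\neq-27$, and $\bar G$ is generated by $\operatorname{diag}(1,\zeta_3,\zeta_3^2,-1)$. By Lemma \ref{two}(1) and semi-invariance, $q=x_ix_3$ with $i\leq2$. If $i=0$, then $\sigma_3$ is symplectic by the residue formula. Exchanging $x_1$ and $x_2$ if necessary, we get $q=x_1x_3$. This is $\mathcal E'_{12}$.
\end{proof}

\begin{lemma}\label{sext}
If $\mu>4$ and $K_Z^2=6$, then the pair is as in Theorem \ref{main} b).
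\end{lemma}

\begin{proof}
The group $\Aut(Z)$ is the semidirect product of $(\C^*)^2$ with the symmetry group $W(A_2\oplus A_1)$ of the hexagon of lines. The only elements of the latter without non-zero invariants in $K_Z^\perp$ are the two rotations of order six. They are induced by $\rho^{\pm1}$, where $\rho(u,v)=(v,v/u)$. Since $1-\rho$ is an automorphism of the torus, we may conjugate by a translation and assume that $\bar G=\langle\rho\rangle$.

Write $s=f\cdot(u\partial_u\wedge v\partial_v)^2$. Then $f$ is a combination of the $19$ monomials $1,u_i,u_i^2,u_iu_{i+1}$, and $\rho^*f=\zeta_6^{\pm1}f$. Exchanging $u$ and $v$ conjugates $\rho$ to its inverse, so we may assume that $\rho^*f=\zeta_6^{-1}f$. As $\rho^*u_i=u_{i+1}$, this gives \eqref{hex}.

The fixed points of $\rho^2$ are the three points $u^3=uv=1$. They form orbits of lengths one and two. If $B$ is singular at the first orbit, then $(K_Z+2E)^2=2$ on its blow-up, against \eqref{star}.

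Suppose that $B$ is singular at the second orbit. In local coordinates $\xi_1,\xi_2$ we have $\rho^2=\operatorname{diag}(\zeta_3,\zeta_3^2)$, and $f$ has a non-trivial character. Up to exchanging the coordinates,
\[
f=\alpha\xi_2^2+\beta\xi_1^2\xi_2+(\text{terms of degree}\geq4).
\]
On the blow-up, in the chart $\xi_2=\xi_1\xi$, the branch curve is $f/\xi_1^2=0$. It is singular at $\xi_1=\xi=0$, which is fixed by $\rho^2$. So $Y$ dominates the blow-up of a second orbit of length two. With $E,E'$ the two total exceptional divisors, $(K_Z+E+E')^2=2$, again against \eqref{star}.
\end{proof}

\subsection{Odd order}

\begin{lemma}\label{odd}
Let $n$ be odd and $\mu>4$. Then the pair belongs to $\mathcal E_3$, to $\mathcal E_{15}$ or to \eqref{eleven}, or else $n=7$ and $\Fix(\sigma)$ consists of three points.
\end{lemma}

\begin{proof}
The even lattice $S$ is unimodular at all primes not dividing $n$, so its rank is even. An indefinite lattice of rank at least four represents every non-zero integer which it represents over all $\Z_p$ \cite[Chapter 9, Theorem 1.5]{Ca}. In such ranks, $2$ and $4$ are represented at every prime not dividing $n$. Moreover, $2$ and $4$ lie in the two square classes of $\Z_3^*$. The orders $11$ and $15$ are already settled.

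\emph{Prime order $p$.} We use Proposition \ref{prime}. Let $r\geq4$. The unimodular part of $S\otimes\Z_p$ has rank $r-\ell$, and it represents $2$ if $r-\ell\geq2$. Hence
\[
r-1\leq\ell\leq(22-r)/(p-1).
\]
This leaves $(p,r,\ell)=(7,4,3)$, which is in the statement, and $p=3$ with $r\leq8$. In the latter case $\ell\neq r$, since there is no even unimodular hyperbolic lattice of rank $4$, $6$ or $8$. So $S$ represents a $3$-adic unit, and $\mu\leq4$.

Let $r=2$. The only remaining case is $S\cong U(3)$, where $\mu=6$. Apply Proposition \ref{models} to the fixed curve of genus four. It becomes a hyperplane section $x_4=0$, so $G$ acts on $x_4$ alone. The two equations restrict to the equations of this curve, so they are invariant. The surface is not a cone, so $x_4^3$ occurs. This is $\mathcal E_3$.

\emph{Order $9$.} If $\rk S\geq4$, then $S$ represents $4$ by \eqref{nine}. If $\rk S=2$, then \eqref{nine} shows that $S^*/S$ is cyclic, so $|\det S|$ divides $9$. As $|\det S|\equiv1\pmod4$, it is $1$ or $9$. Hence $S$ is isotropic, with Gram matrix $\left(\begin{smallmatrix}0&e\\e&2c\end{smallmatrix}\right)$, where either $e=1$, or $e=3$ and $3\nmid c$. It represents all of $2c+2e\Z$, and so it represents $2$ or $4$.

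\emph{Order $21$.} Consider the three pairs
\[
y^2=x^3+t^i(t^7+1),\qquad(x,y,t)\mapsto(\zeta_3\zeta_7^{5i}x,\ \zeta_7^{4i}y,\ \zeta_7t),\qquad i=0,1,2.
\]
They have $r_3=3,2,1$, by the rules in the proof of Proposition \ref{prigid}. A fourth pair is given by the quartic $x_0^3x_1+x_1^3x_2+x_0x_2^3+x_0x_3^3=0$ with $\operatorname{diag}(1,\zeta_7^3,\zeta_7,\zeta_3\zeta_7)$. Its singularities are three $A_2$ points permuted by $\sigma_3$, and $r_3=0$. By \eqref{counts} these four pairs represent all deformation classes. So $\mu\leq4$.

\emph{Orders $25$, $27$, $33$.} The primitive $n$th roots of unity are simple eigenvalues of $\sigma^*$. For $n=25$ the lattice $S(\sigma_5)$ has rank two, so $\sigma_5$ fixes a curve of genus two, which is $G$-invariant and has square $2$. For $n=27$ the lattice $S(\sigma_3)$ has rank four, so the sum of the curves fixed by $\sigma_3$ has square $4$. For $n=33$ one of the two remaining eigenvalues is $1$, and so is the other, as $n$ is odd. Then $S=S(\sigma_3)=S(\sigma_{11})$ is unimodular, hence isometric to $U$.

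There are no other odd $n$ with $\varphi(n)\leq20$.
\end{proof}

\begin{lemma}\label{seven}
The pairs of order $7$ whose fixed locus consists of three points are exactly the members of $\mathcal E_7$. They have $\mu=6$.
\end{lemma}

\begin{proof}
With weights $(0,1,2,3,4)$ modulo $7$, the quadrics of weight $4$ and the cubics of weight $2$ form the spaces
\[
\langle x_0x_4,\ x_1x_3,\ x_2^2\rangle\quad\text{and}\quad
\langle x_0^2x_2,\ x_0x_1^2,\ x_1x_4^2,\ x_3^3,\ x_2x_3x_4\rangle .
\]
The fixed points in $\P^4$ are the coordinate points $e_0,\dots,e_4$. A diagonal model with such equations always contains $e_0,e_1,e_4$. A singular fixed point gives more than one fixed point on $X$. So $\sigma$ has exactly three fixed points if and only if the model misses $e_2,e_3$ and is smooth at $e_0,e_1,e_4$. This means that all coefficients are non-zero, except possibly that of $x_2x_3x_4$. After rescaling, these models are the members of $\mathcal E_7$.

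On the smooth quadric of $\mathcal E_7$, the only base points of the above cubics are $e_0,e_1,e_4$. By Bertini's theorem there is a smooth member $X_1$. By Proposition \ref{prime}(3), the squares of the vectors of $S$ are congruent to $0,3,5$ or $6$ modulo $7$. Hence $\mu=6$ on the whole deformation class.

Let $X$ be any member of this class. Transport the linearized line bundle $\mathcal O_{X_1}(1)$ along a deformation to a bundle $L$ on $X$. It lies in the positive cone and has two properties.
\begin{enumerate}
\item[(i)] The virtual representations $\chi(L^k)$ of $G$ are the same as on $X_1$.
\item[(ii)] $L\cdot d\geq0$ for every effective $d\in S$ with $d^2=-2$.
\end{enumerate}
For (ii), note that the effectivity of $d$ is detected by an invariant ample class, so it is locally constant in families.

Suppose that $L\cdot R=-c<0$ for a $(-2)$-curve $R$. By (ii) the orbit of $R$ consists of seven curves $R_i$. They are all orthogonal to a class of positive square on the segment from $L$ to an invariant ample class. So they form a Dynkin diagram with a transitive action of $\Z/7$, and hence they are disjoint. In particular they contain no fixed point.

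The product of the reflections in the $R_i$ sends $L$ to $L'=L(-c\sum R_i)$. The bundles $L$ and $L'$ have the same square and agree near the fixed points. So $L'$ satisfies (i), by Riemann--Roch and the holomorphic Lefschetz formula. It satisfies (ii) because this isometry commutes with $G$ and permutes the effective $(-2)$-classes other than the $R_i$.

The degree with respect to an ample class drops at each such step, so we reach a nef bundle satisfying (i). By Proposition \ref{models} it defines a diagonal model of degrees $(2,3)$. Its positive powers have no higher cohomology, so (i) for $k=1,2,3$ shows that the coordinates, the quadric and the cubic have the same weights as for $X_1$.
\end{proof}

\subsection{The exceptional families}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{dp}--\ref{seven}, a pair with $\mu>4$ lies in one of the eight families. It remains to compute $\mu$ on these families and to see that they are non-empty. For \eqref{eleven} this follows from Proposition \ref{p11} and $S\cong U(11)$. For $\mathcal E_7$ it is Lemma \ref{seven}.

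In the first four rows of Table \ref{sextic}, the curve $x_4=0$ is smooth for general coefficients. Whenever it is smooth, the surface is smooth or has three nodes, and $\Fix(\sigma_3)$ is this curve of genus four. So $S\subset S(\sigma_3)\cong U(3)$ and $\mu=6$.

In $\mathcal E'_{12}$ the cubic surface is smooth. The branch curve consists of two smooth plane cubics meeting transversally in one orbit of length three. So $\mu=6$ by Lemma \ref{two}(2).

In case b), no singular point of $B$ is fixed by $\rho^2$, and the pullback of $K_Z$ has square $12$. So $\mu\in\{6,12\}$ by Lemma \ref{two}(2). If $B$ is smooth, then $S$ is an even lattice of rank one containing a class of square $12$, so $\mu=12$. We check that $B$ is smooth for general $a,b,c$.

Use homogeneous coordinates $(z:u_0:\dots:u_5)$ on $Z$, and put $p_k=\sum_i\zeta_6^{ki}u_i$. The linear system of branch curves in \eqref{hex} contains $zp_1$, $p_0p_1$ and $p_2p_5$. On a side of the hexagon $z=0$ only two consecutive $u_i$ can be non-zero, so no two of the $p_k$ vanish together there. Hence all base points lie on $C=\{p_1=0\}$, and at each point of $C$ either $z$ or $p_0$ is non-zero. By Bertini's theorem it suffices to show that $C$ is smooth.

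The curve $C$ meets the hexagon transversally. On the torus, the logarithmic derivatives of $p_1$ span $\langle p_0,p_2\rangle$. At a singular point we would thus have $p_0=p_1=p_2=0$, that is,
\[
u_i=\alpha\zeta_6^{i}+\beta\zeta_6^{2i}+\gamma\zeta_6^{3i}.
\]
The relations $u_iu_{i+3}=1$ give $\alpha=\beta=0$. Then $u_{i-1}u_{i+1}=u_i$ gives $\gamma^2=\gamma=-\gamma$, which is impossible on the torus.

Finally, $\mu=2$ for the covering involution of a double plane, and $\mu=4$ for an Enriques involution. So all five values occur.
\end{proof}

\end{document}
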